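\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\hgt}{\mathrm{ht}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}
\begin{center}
\Large{{\sf Summation of All Subleading Logarithms in Effective Actions with Several Couplings}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
With one coupling, the renormalization group sums each set of subleading logarithms in the Yang-Mills effective action to an elementary function. We determine what replaces this result when there are several couplings. For a product of any number of gauge groups, the next-to$^k$-leading-logarithm (N$^k$LL) sums are hyperlogarithms, which we give explicitly through four-loop order. For QCD$\times$QED we prove that every sum with $k\geq3$ is non-elementary and is algebraically independent of all earlier sums, whatever the $\beta$-functions are beyond three loops. The least number of nested integrations needed to write such a sum is $\lfloor\log_2(k+1)\rfloor$, apart from a sparse set of $k$ for which it may be one more. In particular, classical polylogarithms fail for every $k\geq7$. We also identify two families of two-coupling theories in which logarithms suffice to all orders. One contains the system formed by the strong and top-Yukawa couplings of the Standard Model, whose subleading sums have been thought to be non-elementary.
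\end{abstract}

\section{Introduction}

The logarithms of the renormalization scale $\mu$ in a perturbative series are tied together by the renormalization-group (RG) equation. A calculation to $k+1$ loops fixes the N$^k$LL terms at every loop order. To use this information one must sum those terms, and so it matters which functions the sums are.

For a single coupling the answer is known. Ahmady, Elias, McKeon, Squires and Steele \cite{AEMSS} turned the RG equation for an effective action into a sequence of linear differential equations, one for each $k$, and solved them through N$^3$LL for Yang-Mills theory. Their sums are built from powers of $w$ and $\log w$, where $w$ is the denominator of the one-loop running coupling. The same holds at every order \cite{IKT}.

Much less is known for several couplings, although the differential equations are easily written down \cite{Kruger}. Billis, Tackmann and Talbert \cite{BTT} solved those for two gauge couplings through NNLL and found only logarithms. Fedoruk and Kazakov \cite{FK} recently treated the strong and top-Yukawa couplings to the same order. Already at NLL they met terms which they describe as non-elementary, and which they omit as numerically small.

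In the present paper we treat both systems to {\it all} orders. The method is to continue the sums around the Landau poles, and its ingredients come from the theory of differential equations. Iterated integrals, and the relation between commutators of loops and Lie brackets, are familiar from the study of Melnikov functions \cite{Gav,MNOP}. Galois groups of higher variational equations are used in ref.\ \cite{MRS}, and monodromy as an obstruction to closed forms in ref.\ \cite{Khov}. The special feature of the RG problem is that three-loop information controls the monodromy at every order.

In Section 2 we define the sums and their {\it height}, which is the least number of nested integrations needed to express them. We note there that a single integration can double the number of known sums.

In Section 3 we sum the logarithms in the effective action for any number of gauge couplings. The result is explicit through N$^3$LL, where a dilogarithm first appears.

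In Section 4 we show that, for two couplings, a circuit of a Landau pole amounts to a redefinition of the expansion parameter and of the scale. It follows that the height needed through N$^k$LL either never exceeds two or equals $\log_2k+{\cal O}(1)$.

In Section 5 we obtain our main result, eqs.\ (\ref{lower}) and (\ref{exact}). It gives the height of the individual sums for two gauge couplings under an explicit three-loop condition, which we verify for QCD$\times$QED.

Finally, in Section 6 we prove that only logarithms occur for two gauge couplings if one combination of two-loop coefficients vanishes, and for a gauge and a Yukawa coupling if a one-loop exponent is an integer. For the system of ref.\ \cite{FK} this exponent is 7. Appendix A contains the differential Galois theory that we need, and Appendix B shows that the integer condition is sharp.

\section{RG-Resummation with Several Couplings}

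Let the couplings $a=(a_1,\ldots,a_r)$ at momentum $Q$ obey
\begin{equation}\label{RG}
\frac{da}{dL}=\sum_{n=0}^\infty V_n(a),\qquad L\equiv\log(Q^2/\mu^2),
\end{equation}
where the $(n+1)$-loop term $V_n$ is a homogeneous polynomial of degree $n+2$. We count orders by writing $a(\mu)=\ep u$, $a(Q)=\ep x$ and $t=\ep L$. Then
\begin{equation}\label{RGx}
\frac{dx}{dt}=V(x)\equiv\sum_{n=0}^\infty\ep^nV_n(x),\qquad x(0)=u,\qquad
x=\sum_{k=0}^\infty\ep^kx^{[k]}(t).
\end{equation}
The function $x^{[k]}$ is the N$^k$LL sum. It is analytic near $t=0$ and depends only on $V_0,\ldots,V_k$. All series in $\ep$ are formal, so we assume nothing about the convergence of perturbation theory.

For $k\geq1$, eq.\ (\ref{RGx}) gives $dx^{[k]}/dt=V_0'(x^{[0]})x^{[k]}+W_k$, where $W_k$ is a polynomial in the earlier sums. Hence
\begin{equation}\label{var}
x^{[k]}=J_0\int_0^tJ_0^{-1}W_k\,dt',\qquad J_0\equiv\partial x^{[0]}/\partial u .
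\end{equation}
We call the one-loop flow {\it rational} if $t$, $x^{[0]}$ and $J_0$ are rational functions of some variable $z$, which is a local coordinate at $t=0$. A {\it hyperlogarithm} of weight at most $n$ is a linear combination, with coefficients rational in $z$, of iterated integrals of at most $n$ forms $dz/(z-z_j)$. Hyperlogarithms are closed under multiplication, differentiation and integration, and an integration raises the weight by at most one \cite{Panzer}. For a rational flow, eq.\ (\ref{var}) therefore shows that every sum is a hyperlogarithm. Since the equation for $x^{[k]}$ is linear, branch points occur only at the poles of $t$ and $x^{[0]}$.

To measure the complexity of a function, consider a tower of differential fields of meromorphic germs
\begin{equation}\label{tower}
F_0\subset F_1\subset\cdots\subset F_m .
\end{equation}
Here $F_0$ consists of algebraic functions of $t$. The field $F_{j+1}$ is obtained by adjoining finitely many integrals, and exponentials of integrals, of elements of $F_j$, and then making an algebraic extension. The height $\hgt\phi$ is the least $m$ for which $\phi$ lies in some such $F_m$. The Yang-Mills sums of ref.\ \cite{AEMSS} have height at most one. If $\psi$ is algebraic, then up to a polynomial in $\log\psi(t)$
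\begin{equation}\label{Lin}
\Li_n(\psi(t))=\int^t\frac{[\log\psi(t)-\log\psi(t')]^{n-1}}{(n-1)!}\,\frac{d\psi(t')}{1-\psi(t')} .
\end{equation}
Expanding the bracket shows that all these polylogarithms have height at most two.

Equation (\ref{var}) spends one integration on each order. Newton's method, as used in refs.\ \cite{Newton}, does better. Suppose that $X(t,u)=x+{\cal O}(\ep^n)$ with $n\geq1$, and that $X(0,u)=u$. Put
\[
J=\partial X/\partial u,\qquad R=V(X)-dX/dt,\qquad \delta=x-X .
\]
Both $R$ and $\delta$ are ${\cal O}(\ep^n)$, and
\[
\frac{d\delta}{dt}=V'(X)\delta+R+{\cal O}(\ep^{2n}),\qquad
\frac{dJ}{dt}=V'(X)J-\frac{\partial R}{\partial u}.
\]
Thus $d(J^{-1}\delta)/dt=J^{-1}R+{\cal O}(\ep^{2n})$, and
\begin{equation}\label{double}
x=X+J\int_0^tJ^{-1}R\,dt'+{\cal O}(\ep^{2n}).
\end{equation}
Derivatives with respect to $u$ can be taken under the integral sign and add no nesting. In any theory, $m$ nested integrations applied to the one-loop solution and its $u$-derivatives therefore give all sums with $k<2^m$.

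\section{RG-Resummation of the Effective Action for a Product Gauge Group}

Consider $r$ gauge couplings with nonzero one-loop coefficients $b_i$, and no other couplings. We set $a_i=b_ig_i^2/16\pi^2$, so that $da_i/dL=-a_i^2(1+\ldots)$. In terms of $y_i=1/x_i$ and $c_i=1/u_i$,
\begin{equation}\label{y}
\frac{dy_i}{dt}=1+\sum_{n=1}^\infty\ep^nP_{i,n}(x),\qquad
y_i=\tau_i+\sum_{k=1}^\infty\ep^kY_{i,k}(t),\qquad\tau_i\equiv t+c_i ,
\end{equation}
where $P_{i,n}$ is homogeneous of degree $n$. We write $P_{i,1}=\sum_jp_{ij}x_j$ and assume that the differences $d_{jl}\equiv c_j-c_l$ are nonzero for $j\neq l$. The one-loop flow is rational with $z=t$.

In the background-field Landau gauge, the quadratic part of the effective action is $-\frac14\sum_iS_iF_i^2$. Each product $g_iA_i$ is unrenormalized \cite{Abbott}, so $S_i/g_i^2(\mu)$ is independent of $\mu$, just as for a simple group \cite{AEMSS}. Evaluating this ratio at $\mu=Q$ gives
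\begin{equation}\label{S}
c_iS_i=y_i+\ep R_i(\ep x),
\end{equation}
where $1+a_iR_i(a)$ is the logarithm-free part of $S_i$. The N$^k$LL sum in $c_iS_i$ is thus $Y_{i,k}$ plus a polynomial in the $1/\tau_j$ and the earlier sums.

To find $Y_{i,k}$ we define, for $n\geq2$,
\begin{equation}
\tilde P_{i,n}\equiv P_{i,n}-\sum_jp_{ij}x_jP_{j,n-1},\qquad
\tilde P_{i,2}\equiv\sum_jA_{ij}x_j^2+\sum_{j<l}v_{ijl}\,x_jx_l .
\end{equation}
Differentiation shows that eq.\ (\ref{y}) is equivalent to
\begin{equation}\label{inteq}
y_i=\tau_i+\ep\sum_jp_{ij}\log\frac{y_j}{c_j}+\sum_{n=2}^\infty\ep^n\int_0^t\tilde P_{i,n}(x)\,dt' .
\end{equation}
The order-$\ep^k$ term on the right contains products of earlier sums of total order $k-1$, and integrals of products of total order at most $k-2$. By induction, $Y_{i,k}$ has weight at most $k-1$ for all $k\geq2$.

Let $\ell_j\equiv\log(\tau_j/c_j)$. For a polynomial $P(x)$, let $\langle P\rangle$ be its integral from $0$ to $t$ with $x_j=1/\tau_j$. By partial fractions, this is a rational function plus a linear combination of the $\ell_j$. The first three orders of eq.\ (\ref{inteq}) are
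\begin{align}
Y_{i,1}&=\sum_jp_{ij}\ell_j,\label{Y1}\\
Y_{i,2}&=\sum_j\left(p_{ij}\frac{Y_{j,1}}{\tau_j}+A_{ij}\frac{t}{c_j\tau_j}\right)
+\sum_{j<l}v_{ijl}\frac{\ell_l-\ell_j}{d_{jl}},\label{Y2}\\
Y_{i,3}&=\sum_jp_{ij}\left(\frac{Y_{j,2}}{\tau_j}-\frac{Y_{j,1}^2}{2\tau_j^2}\right)
+\sum_jA_{ij}\left(\frac{Y_{j,1}}{\tau_j^2}-\langle x_j^2P_{j,1}\rangle\right)\nonumber\\
&\quad+\langle\tilde P_{i,3}\rangle+\sum_{j<l}v_{ijl}T_{jl}.\label{Y3}
\end{align}
The $A_{ij}$ term of eq.\ (\ref{Y3}) has been integrated by parts. The function $T_{jl}$ is the integral of the ${\cal O}(\ep)$ part of $x_jx_l$, which is
\[
-\frac{Y_{j,1}}{\tau_j^2\tau_l}-\frac{Y_{l,1}}{\tau_j\tau_l^2}
=\frac1{d_{jl}}\left(\frac{Y_{j,1}}{\tau_j^2}-\frac{Y_{l,1}}{\tau_l^2}\right)
+\frac{Y_{j,1}-Y_{l,1}}{d_{jl}^2}\left(\frac1{\tau_j}-\frac1{\tau_l}\right).
\]
A further integration by parts gives
\begin{align}
T_{jl}&=\frac1{d_{jl}}\left(\frac{Y_{l,1}}{\tau_l}-\frac{Y_{j,1}}{\tau_j}
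+\langle x_jP_{j,1}-x_lP_{l,1}\rangle\right)\nonumber\\
&\quad+\frac1{d_{jl}^2}\sum_n(p_{jn}-p_{ln})(G_{jn}-G_{ln}),\label{T}
\end{align}
where $G_{jn}\equiv\int_0^t\ell_n\,dt'/\tau_j$. Explicitly, $G_{jj}=\ell_j^2/2$, and for $j\neq n$
\begin{equation}\label{G}
G_{jn}=\Li_2\!\left(\frac{c_j}{d_{jn}}\right)-\Li_2\!\left(\frac{\tau_j}{d_{jn}}\right)
-\ell_j\log\left(1-\frac{c_j}{d_{jn}}\right).
\end{equation}
If $c_j/d_{jn}>1$, the cut is avoided by using $G_{jn}=\ell_j\ell_n-G_{nj}$.

Equations (\ref{Y1})--(\ref{G}) are the complete N$^3$LL solution for any number of gauge couplings. For $r=1$ they reduce to eq.\ (5.7) of ref.\ \cite{AEMSS}. For $r=2$, the orders (\ref{Y1}) and (\ref{Y2}) are those treated in ref.\ \cite{BTT}.

The same formulae apply to a mass or other factor $Z$ with $d\log Z/dL=\gamma(a)$. Indeed, $y_0\equiv\tau_0+\ep\log[Z(Q)/Z(\mu)]$ obeys an equation of the form (\ref{y}), and $x_0$ appears on no right-hand side. For such quantities the dilogarithms can enter already at NNLL.

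The sums (\ref{Y1}) and (\ref{Y2}), and all their $u$-derivatives, have height at most one. Starting the iteration (\ref{double}) from $n=3$, we find for every $r$ and every $m\geq1$ that
\begin{equation}\label{upperr}
\hgt Y_{i,k}\leq m\qquad\mbox{if}\quad k<3\cdot2^{m-1}.
\end{equation}

\section{Analytic Continuation Around the Landau Poles}

We now consider any theory with two couplings and a rational one-loop flow. We assume that $u$ and $V_0(u)$ are linearly independent, so that the ratio of the couplings is not fixed at one loop. Let $\Pi$ be the fundamental group of the $z$-sphere with the poles of $t$ and $x^{[0]}$ removed, based at the initial point. Its derived series is $\Pi^{(0)}=\Pi$, $\Pi^{(m+1)}=[\Pi^{(m)},\Pi^{(m)}]$. In Appendix A we show that for any hyperlogarithm $\phi$
\begin{equation}\label{crit}
\hgt\phi\leq m\quad\Longleftrightarrow\quad
\phi\mbox{ is unchanged by every loop in }\Pi^{(m)} .
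\end{equation}
For $m=1$, such a $\phi$ is a polynomial in the $\log(z-z_j)$ with rational functions as coefficients.

Equation (\ref{RG}) contains neither $\ep$ nor $L$ explicitly. Redefinitions of $\ep$ and $\ep$-dependent shifts of $L$ therefore take solutions to solutions. They are generated by
\begin{equation}
e_k=\ep^{k+1}\frac{\partial}{\partial\ep}\bigg|_L=\ep^k\left(\ep\frac{\partial}{\partial\ep}\bigg|_t+t\frac{\partial}{\partial t}\right),\qquad
h_k=\ep^{k-1}\frac{\partial}{\partial L}=\ep^k\frac{\partial}{\partial t},
\end{equation}
to which we assign the degree $k\geq1$. Their commutators are
\begin{equation}\label{witt}
[e_j,e_k]=(k-j)e_{j+k},\qquad[e_j,h_k]=(k-1)h_{j+k},\qquad[h_j,h_k]=0 .
\end{equation}
The $e_k$ span the positive part of the Witt algebra, and $h_1$ is central.

Let $X=\sum_k(\lambda_ke_k+\lambda_k'h_k)$. The order-$\ep^{k+1}$ term of $e^Xa$ at $t=0$ is
\begin{equation}\label{free}
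\lambda_ku+\lambda_k'V_0(u)+(\mbox{terms involving only }\lambda_j,\lambda_j'\mbox{ with }j<k).
\end{equation}
A solution is fixed by its value at $t=0$, and $u$ and $V_0(u)$ form a basis. Hence every solution with the same leading-logarithm term as $a$ equals $e^Xa$ for exactly one $X$.

The continuation $a^\gamma$ of $a$ along a loop $\gamma\in\Pi$ is such a solution, because $x^{[0]}$ is rational in $z$. Consequently
\begin{equation}\label{mono}
a^\gamma=M_\gamma a,\qquad M_\gamma=\exp X_\gamma .
\end{equation}
Continuation commutes with $e_k$ and $h_k$, so $M_{\gamma\gamma'}=M_\gamma M_{\gamma'}$.

Let $\g$ be the Lie algebra generated by the $X_\gamma$ for a set of generators of $\Pi$, and let $\g^{(m)}$ be its derived series. If terms of degree greater than $k$ are dropped, the operators $e^X$ form a unipotent algebraic group of dimension $2k$. In such a group the Zariski closure of the powers of $e^X$ is $\exp(\mathbb CX)$, and closure commutes with taking derived subgroups \cite{Borel}. The closure of $\{M_\gamma:\gamma\in\Pi^{(m)}\}$ is therefore $\exp\g^{(m)}$. The coefficients of $e^Xa$ are polynomial in the $\lambda_j,\lambda_j'$. So a polynomial identity in these coefficients which holds for all such $M_\gamma$ holds throughout $\exp\g^{(m)}$.

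If $X$ has leading term $\lambda e_k+\lambda'h_k$, then $e^{sX}$ leaves the sums of order below $k$ unchanged, and
\begin{equation}\label{shift}
x^{[k]}\longrightarrow x^{[k]}+s\,\frac{d}{dt}\left[(\lambda t+\lambda')x^{[0]}\right].
\end{equation}
By eq.\ (\ref{free}), at least one component of this shift is nonzero. We obtain two rules.

\smallskip\noindent
(I) {\it If every element of $\g^{(m)}$ has leading degree greater than $k$, all sums through N$^k$LL have height at most $m$.} This is immediate from eq.\ (\ref{crit}).

\smallskip\noindent
(II) {\it If some $X\in\g^{(m)}$ of leading degree $k$ shifts $x_i^{[k]}$, then $\hgt x_i^{[k]}>m$, and $x_i^{[k]}$ is transcendental over the field generated by $z$ and all earlier sums.} Indeed, if $\Pi^{(m)}$ fixed $x_i^{[k]}$, so would $e^{sX}$. Likewise, a polynomial equation for $x_i^{[k]}$ over that field survives continuation. It is then satisfied by the right-hand side of eq.\ (\ref{shift}) for every $s$, and so is trivial.

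\smallskip
Both arguments are unchanged if $x_i^{[k]}$ is multiplied by a nonzero rational function and a polynomial in earlier sums is added. They thus apply to $Y_{i,k}$ and to the sums in the effective action (\ref{S}).

Let $H(k)$ be the greatest height among the sums through N$^k$LL. Let ${\cal W}(n,n')$ consist of all series in the $e_j$ with $j\geq n$ and the $h_j$ with $j\geq n'$. From eq.\ (\ref{witt}),
\begin{equation}\label{Wrec}
\g^{(1)}\subset{\cal W}(3,3),\qquad
[{\cal W}(n,n'),{\cal W}(n,n')]\subset{\cal W}(2n+1,n+n').
\end{equation}
By induction $\g^{(m)}\subset{\cal W}(2^{m+1}-1,2^{m+1}-m)$ for $m\geq1$, and rule (I) gives
\begin{equation}\label{upper2}
H(k)\leq m\qquad\mbox{if}\quad k<2^{m+1}-m .
\end{equation}
In particular, none of these theories needs more than logarithms through NNLL.

For lower bounds, let $\bar\g$ be the Lie algebra obtained from $\g$ by discarding the $h_j$, which form an abelian ideal. If $\bar\g$ is abelian, then $\g^{(2)}=0$. Otherwise let $j$ be the least leading degree in $\bar\g$, and let $n_1>j$ be the leading degree of a nonzero commutator. Suppose that the ideal $\bar\g^{(m)}$ has an element of leading degree $n_m>j$. By eq.\ (\ref{witt}) it also has one of leading degree $n_m+j$, and the bracket of the two has leading degree $n_{m+1}=2n_m+j$. Thus $n_m<2^{m-1}(n_1+j)$. Since $\g^{(m)}$ has an element of leading degree at most $n_m$, rule (II) gives $H(n_m)>m$. Together with eq.\ (\ref{upper2}), this proves that
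\begin{equation}\label{dich}
\mbox{either}\quad H(k)\leq2\ \mbox{ for all }k,\qquad\mbox{or}\quad H(k)=\log_2k+{\cal O}(1).
\end{equation}
This alternative parallels the known fact that solvable groups of one-variable formal diffeomorphisms are metabelian \cite{CM}.

The growth is fastest when some bracket $[X,X']$ in $\g$ has a nonzero $e_3$ component. That component is the determinant of the $e_1$ and $e_2$ components of $X$ and $X'$. So $\bar\g$ then has elements with leading terms $e_1$ and $e_2$, and hence with leading term $e_n$ for every $n$. Brackets of the $e_n$ with $n\geq n_0$ produce every $e_n$ with $n\geq2n_0+1$. Therefore $\bar\g^{(m)}$ has an element of leading degree $2^{m+1}-1$, and
\begin{equation}\label{fast}
H(k)\geq\lfloor\log_2(k+1)\rfloor .
\end{equation}

\section{The QCD$\times$QED Effective Action to All Orders}

We return to Section 3 with $r=2$. The independence of $u$ and $V_0(u)$ is now the condition $d\equiv c_1-c_2\neq0$. Let $p_{i12}$ be the coefficient of $x_1x_2$ in the three-loop term $P_{i,2}$, and put
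\begin{equation}\label{Delta}
\Delta\equiv p_{11}+p_{12}-p_{21}-p_{22},\qquad
v_i\equiv v_{i12}=p_{i12}-p_{i1}p_{12}-p_{i2}p_{21}.
\end{equation}
Since $G_{21}=\ell_1\ell_2-G_{12}$, eqs.\ (\ref{Y3}) and (\ref{T}) give
\begin{equation}\label{dilog}
Y_{i,3}=\frac{\Delta\,v_i}{d^2}\,G_{12}+(\mbox{a polynomial in }\ell_1,\ell_2\mbox{ over }\mathbb C(t)).
\end{equation}
In this section we assume that
\begin{equation}\label{cond}
\Delta\neq0,\qquad v_1\neq v_2,\qquad v_1v_2\neq0 .
\end{equation}

The group $\Pi$ is generated by loops around the two Landau poles $t=-c_1$ and $t=-c_2$. Let $X_1$ and $X_2$ be the corresponding generators of $\g$. The commutator of the two loops fixes $\ell_1$ and $\ell_2$ and changes $G_{12}$ by $\pm(2\pi i)^2$. It therefore fixes $Y_{i,1}$ and $Y_{i,2}$ and shifts $Y_{i,3}$ by $\pm4\pi^2\Delta v_i/d^2$, with the same sign for both couplings. The logarithm of its operator (\ref{mono}) is $[X_1,X_2]$, up to terms of degree four and higher.

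On the other hand, acting on $1/a_i=\ep^{-1}(\tau_i+\ldots)$ shows that a leading term $\lambda e_k+\lambda'h_k$ shifts $Y_{i,k}$ by $\lambda'-\lambda c_i$. Since $\Delta\neq0$ and $v_1\neq v_2$, the $e_3$ component of $[X_1,X_2]$ cannot vanish. The leading term of $[X_1,X_2]$ is thus a nonzero multiple of $\hat e_3$, where
\begin{equation}\label{ehat}
\hat e_k\equiv e_k+\sigma h_k,\qquad \sigma-c_i=\frac{d\,v_i}{v_2-v_1}\neq0 .
\end{equation}
The $\hat e_k$ and $h_k$ again satisfy eq.\ (\ref{witt}), and $\hat e_k$ shifts both $Y_{1,k}$ and $Y_{2,k}$.

Because the $e_3$ component is nonzero, $X_1$ and $X_2$ have linear combinations
\[
E=e_1+\ldots,\qquad E'=e_2+\sigma'h_2+\ldots,
\]
where the dots stand for higher degrees and for multiples of the central element $h_1$. The bracket $[E,E']=e_3+\sigma'h_3+\ldots$ is a multiple of $[X_1,X_2]$, so $\sigma'=\sigma$. Repeated brackets with $E$ give
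\begin{equation}
(\mathrm{ad}\,E)^{k-2}E'=(k-2)!\,\hat e_k+(\mbox{higher degrees}),\qquad k\geq3 .
\end{equation}
These elements lie in $\g^{(1)}$. Taking brackets as before, we see that for $m\geq1$ the algebra $\g^{(m)}$ has an element with leading term $\hat e_k$ for every $k\geq2^{m+1}-1$. Rule (II) now yields
\begin{equation}\label{lower}
\hgt Y_{i,k}\geq\lfloor\log_2(k+1)\rfloor\qquad(i=1,2;\ k\geq3).
\end{equation}

The upper bound (\ref{upper2}) can also be sharpened. The ideal $\g^{(1)}$ is generated by $[X_1,X_2]$, so it lies in ${\cal W}(3,4)$ when this space is defined with $\hat e_j$ in place of $e_j$. Equation (\ref{Wrec}) then gives $\g^{(m)}\subset{\cal W}(2^{m+1}-1,2^{m+1}-m+1)$. Combining rule (I) with eq.\ (\ref{lower}), we obtain
\begin{equation}\label{exact}
\hgt Y_{i,k}=m\qquad\mbox{for}\quad 2^m-1\leq k\leq2^{m+1}-m,\quad m\geq2 .
\end{equation}
The height is 2 for $3\leq k\leq6$, it is 3 for $7\leq k\leq13$, and it is 4 for $15\leq k\leq28$. For the omitted values $k=14,29,30,60,\ldots$, our argument leaves open whether the height equals the bound (\ref{lower}) or exceeds it by one.

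We show in Appendix A that a hyperlogarithm with two finite branch points and height greater than one is never elementary. Using also eq.\ (\ref{Lin}) and rule (II), we reach the following conclusion.

\smallskip\noindent
{\it Let two gauge couplings satisfy condition (\ref{cond}), with $c_1\neq c_2$. For every $k\geq3$, the N$^k$LL sum for each running coupling, and for each coefficient $S_i$ in the effective action, is non-elementary. It is transcendental over the field generated by $t$ and all earlier sums, and its height obeys eqs.\ (\ref{lower}) and (\ref{exact}). For $k\geq7$ it is not an algebraic combination of $t$, logarithms and classical polylogarithms with algebraic arguments. These statements hold for arbitrary $\beta$-function coefficients beyond three loops and arbitrary logarithm-free terms $R_i$.}
\smallskip

Now consider QCD$\times$QED with five quarks and three charged leptons. With $a_s=\alpha_s/4\pi$ and $a_e=\alpha/4\pi$, the $\overline{MS}$ $\beta$-functions \cite{BTT} give
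\begin{align}
\frac{d}{dL}\frac1{a_s}&=\frac{23}3+\frac{116}3a_s-\frac{22}9a_e-\frac{308}{27}a_sa_e+\ldots,\\
\frac{d}{dL}\frac1{a_e}&=-\frac{80}9-\frac{176}9a_s-\frac{464}{27}a_e+\frac{560}{81}a_sa_e+\ldots,
\end{align}
where the omitted terms do not enter eq.\ (\ref{Delta}). Setting $a_1=23a_s/3$ and $a_2=-80a_e/9$, we have
\begin{gather*}
p_{11}=\frac{348}{529},\qquad p_{12}=\frac{33}{920},\qquad p_{21}=\frac{33}{115},\qquad p_{22}=-\frac{87}{400},\\
p_{112}=\frac{231}{10580},\qquad p_{212}=\frac{21}{1840},
\end{gather*}
and hence
\begin{equation}
\Delta=\frac{132093}{211600},\qquad v_1=-\frac{29337}{2433400},\qquad v_2=\frac{33609}{529000}.
\end{equation}
Condition (\ref{cond}) holds. Since $c_1>0>c_2$, the conclusion applies for all positive values of $\alpha_s(\mu)$ and $\alpha(\mu)$. The order reached in ref.\ \cite{BTT} is therefore the last at which the sums are elementary.

The bound (\ref{lower}) extends to $r>2$ if two of the couplings, say the first two, satisfy condition (\ref{cond}). For $k\geq2^{m+1}-1$, choose a loop in $\Pi^{(m)}$ which changes $Y_{i,k}$ when $u_3=\cdots=u_r=0$. For small $u_3,\ldots,u_r$ the new Landau poles are distant, so the loop still lies in $\Pi^{(m)}$. The change in $Y_{i,k}$ is analytic in $u$ and not identically zero. By deforming the loop along with the poles, it can be continued to any $u$ with distinct nonzero components. Thus eq.\ (\ref{lower}) holds for almost all initial values. Comparison with eq.\ (\ref{upperr}) shows that no method can save more than one level of integration over the iteration (\ref{double}) in these theories.

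\section{All-Orders Logarithmic Solutions and the Top-Yukawa Coupling}

We now turn to theories in which logarithms suffice. Besides two gauge couplings, we consider a gauge coupling $a_1$ and a squared Yukawa coupling $a_2$, normalized so that
\begin{equation}\label{GY}
\frac{da_1}{dL}=-a_1^2(1+\ldots),\qquad
\frac{da_2}{dL}=a_2\left[-\nu a_1+(\nu-1)a_2+\ldots\right].
\end{equation}
The dots are arbitrary higher-order terms, and $\nu\neq0,1$ is rational. The one-loop solution is
\begin{equation}\label{GYLL}
x_1^{[0]}=\frac{u_1}{w},\qquad x_2^{[0]}=\frac{u_1}{w(1+\kappa w^{1/q})},\qquad q\equiv\frac1{\nu-1},
\end{equation}
where $w=1+u_1t$ and $\kappa=u_1/u_2-1$. We assume $u_1u_2\kappa\neq0$, which is the independence condition of Section 4. If $1/q=j/n$ in lowest terms with $n>0$, the flow is rational in $z=w^{1/n}$.

Suppose that $q$ is an integer, so that $n=|q|$. The value $q=-1$ is excluded because $\nu\neq0$. Put $\eta=1/x_1$, and put $\xi=x_2/x_1$ if $q\geq1$ or $\xi=x_2/x_1-1$ if $q\leq-2$. Equation (\ref{GY}) becomes
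\begin{equation}\label{NF}
\frac{d\eta}{dt}=1+\sum_{k\geq1}\frac{\ep^kC_k(\xi)}{\eta^k},\qquad
\frac{d\xi}{dt}=-\frac{\xi(1+\theta\xi)}{n\eta}+\sum_{k\geq1}\frac{\ep^kB_k(\xi)}{\eta^{k+1}},
\end{equation}
where $B_k$ and $C_k$ are polynomials and $\theta=-\mathrm{sgn}\,q$. For $q\geq1$ every $B_k$ is divisible by $\xi$. Thus in all cases
\begin{equation}\label{NFcond}
n\geq2\qquad\mbox{or}\qquad B_1(0)=0 .
\end{equation}
Two gauge couplings also take the form (\ref{NF}), with $\eta=y_2$, $\xi=y_2/y_1-1$, $n=\theta=1$ and $B_1(0)=-\Delta$. They satisfy condition (\ref{NFcond}) when $\Delta=0$. We treat the two systems together.

At leading order $\eta$ equals $\eta_0=c+t=cz^n$, where $c=\eta(0)$. The quantity
\[
I\equiv\left(\frac\eta c\right)^{1/n}\frac{\xi}{1+\theta\xi}
\]
is constant at this order, since
\begin{equation}\label{dI}
\frac{dI}{dt}=\sum_{k\geq1}\frac{\ep^k}{\eta^{k+1}}
\left[\left(\frac\eta c\right)^{1/n}\frac{B_k(\xi)}{(1+\theta\xi)^2}+\frac{I\,C_k(\xi)}n\right].
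\end{equation}
In the variables $\eta$ and $I$, the derivative of each order in $\ep$ depends only on earlier orders.

Suppose that the earlier orders of $\eta-\eta_0$ and $I$ grow at most like powers of $\log z$ as $z\to\infty$. Up to such powers, those of $\xi$ are then ${\cal O}(1/z)$, and those of $1/\eta-1/\eta_0$ are ${\cal O}(1/t^2)$. At the next order, eqs.\ (\ref{NF}) and (\ref{dI}) give
\begin{equation}\label{asy}
\frac{d\eta}{dt}=1+\frac{\ep\,C_1(0)}{\eta_0}+{\cal O}\!\left(\frac{\log^Nz}{tz}\right),\qquad
\frac{dI}{dt}={\cal O}\!\left(\frac{\log^Nz}{tz}\right)
\end{equation}
for some $N$. The only term which could violate the second estimate is of size $B_1(0)z/t^2$, and condition (\ref{NFcond}) disposes of it. The error terms are integrable, so the induction continues. It follows that
\begin{equation}\label{limits}
\eta-\eta_0-n\ep\,C_1(0)\log z\qquad\mbox{and}\qquad I
\end{equation}
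have finite limits at every order in $\ep$. Near $z=\infty$ a hyperlogarithm is a polynomial in $\log z$ with meromorphic coefficients, so these expressions have the same limits on every sheet. The limits determine the solution once its leading order is given. Indeed, at the first order at which two solutions differ, their $\eta$ and $I$ differ by constants.

Now continue a solution around a large circle in $z$, so that $\log z$ increases by $2\pi i$. For the new solution the first limit is larger by $2\pi in\ep\,C_1(0)$, and the second is unchanged. The shift $t\to t+2\pi in\ep\,C_1(0)$ has exactly the same effect. The operator (\ref{mono}) for this loop is therefore
\begin{equation}
M_\infty=\exp\left[2\pi in\,C_1(0)\,h_1\right],
\end{equation}
which is central. There are only two finite branch points, $z=0$ and one further pole $z_1$ of $x^{[0]}$. Hence $\Pi$ is generated by the large circle and one other loop, and all the $M_\gamma$ commute. The case $m=1$ of eq.\ (\ref{crit}) gives the following result.

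\smallskip\noindent
{\it For two gauge couplings with $\Delta=0$, and for the system (\ref{GY}) with integer $q$, every N$^k$LL sum is a polynomial in $\log z$ and $\log(z-z_1)$ with coefficients rational in $z$. This holds whatever the remaining $\beta$-function coefficients are.}
\smallskip

The integer condition cannot be dropped. We show in Appendix B that for every non-integer rational $q$, generic two- and three-loop coefficients lead to the unbounded growth (\ref{fast}).

In the Standard Model with only the strong and top-Yukawa couplings retained \cite{FK},
\[
a_1=\frac{7g_s^2}{16\pi^2},\qquad a_2=\frac{63\,y_{top}^2}{32\pi^2},\qquad\nu=\frac87,\qquad q=7 .
\]
All sums for both couplings are thus polynomials in $\log z$ and $\log(1+\kappa z)$, with coefficients rational in $z=w^{1/7}$. For example, the NLL term omitted in ref.\ \cite{FK} contains an integral proportional to
\begin{align}
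\int_0^tx_2^{[0]}w^{-\nu}dt'&=7\int_1^z\frac{dz'}{z'^{\,9}(1+\kappa z')}\nonumber\\
&=7\sum_{l=1}^8(-\kappa)^{8-l}\,\frac{1-z^{-l}}{l}+7\kappa^8\log\frac{(1+\kappa)z}{1+\kappa z}.
\end{align}
This particular integral is elementary for any rational $\nu$. What is special to integer $q$ is that every dilogarithm and higher hyperlogarithm generated by eq.\ (\ref{var}) cancels, at N$^3$LL and at all later orders.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Height and Monodromy of Hyperlogarithms}

We use three standard facts from Picard-Vessiot theory \cite{vdPS}. All our fields have constants $\mathbb C$.
\begin{enumerate}
\item The Galois group of a Fuchsian equation over $\mathbb C(z)$ is the Zariski closure of its monodromy group.
\item Intermediate differential fields of a Picard-Vessiot extension $K$ correspond to closed subgroups, and Picard-Vessiot subfields to normal subgroups. Enlarging the base field to $F$ replaces the group by the subgroup fixing $K\cap F$.
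\item An extension generated by integrals and exponentials of integrals of elements of the base field is Picard-Vessiot with abelian group. A Picard-Vessiot extension with group $\mathbb C^n$ is generated by $n$ integrals.
\end{enumerate}

Continuation changes an iterated integral by a constant combination of iterated integrals of lower weight. The continuations of a hyperlogarithm $\phi$ thus span a finite-dimensional space on which $\Pi$ acts unipotently. They grow at most like powers at each singular point, so they are the solutions of a Fuchsian equation. Let $K$ be its Picard-Vessiot field and ${\cal G}$ its Galois group. By fact 1, ${\cal G}$ is unipotent and $\Pi^{(m)}$ has dense image in ${\cal G}^{(m)}$.

If $\Pi^{(m)}$ fixes $\phi$, then so does ${\cal G}^{(m)}$. Each quotient ${\cal G}^{(j)}/{\cal G}^{(j+1)}$ is of the form $\mathbb C^n$. By fact 3, the fixed fields of the ${\cal G}^{(j)}$ form a tower (\ref{tower}), and $\hgt\phi\leq m$.

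Conversely, let $\phi\in F_m$ for some tower, where we may assume $z\in F_0$. Let ${\cal G}_j\subset{\cal G}$ be the Galois group of $KF_j$ over $F_j$. By facts 2 and 3, adjoining integrals and their exponentials to $F_j$ replaces ${\cal G}_j$ by a normal subgroup with abelian quotient. An algebraic extension has no further effect, because unipotent groups are connected. Thus
\begin{equation}
{\cal G}_0={\cal G},\qquad{\cal G}_{j+1}\supset[{\cal G}_j,{\cal G}_j].
\end{equation}
Since ${\cal G}_m$ fixes $\phi$, so does ${\cal G}^{(m)}$. This proves eq.\ (\ref{crit}).

If $\Pi^{(1)}$ fixes $\phi$, the logarithms $N_j$ of the monodromies around the finite branch points $z_j$ are commuting nilpotent operators on the span of its continuations. For every $\psi$ in this span,
\begin{equation}
\exp\Big[-\frac1{2\pi i}\sum_j\log(z-z_j)\,N_j\Big]\psi
\end{equation}
is single-valued and of at most power growth, and is therefore rational. Here the $N_j$ act on $\psi$ only. Inverting the exponential expresses $\phi$ as a polynomial in the logarithms.

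Finally, let $z=t$, and let $\phi$ have finite branch points only at $-c_1$ and $-c_2$. Put $K_1=K(\ell_1,\ell_2)$ and $K_2=K_1(G_{12})$. By fact 1, the Galois group of $K_2$ over $\mathbb C(t)$ has a nilpotent Lie algebra $\n$ generated by $N_1$ and $N_2$. The ideal $\mathfrak k$ which annihilates $K_1$ lies in $[\n,\n]$, because $N_j\ell_l=2\pi i\delta_{jl}$.

Suppose that $G_{12}\notin K_1$. Then some element of $\mathfrak k$ does not annihilate $G_{12}$. Since $[\n,[\n,\n]]$ annihilates functions of weight two, this element is a nonzero multiple of $[N_1,N_2]$ modulo $[\n,[\n,\n]]$. By nilpotency it generates the whole ideal $[\n,\n]$. So $[\n,\n]$ annihilates $\phi$, and $\hgt\phi\leq1$.

Hence $\hgt\phi\geq2$ implies $G_{12}\in K_1$. If $\phi$ were elementary, its continuations and their derivatives would be elementary, and so would every element of $K_1$. By eq.\ (\ref{G}) the dilogarithm would be elementary. That it is not is a classical consequence of Liouville's theorem on integration in finite terms \cite{Ros}.

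\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Gauge-Yukawa Systems with Non-Integer Exponent}

Let $1/q=j/n$ in lowest terms with $|j|\geq2$, and fix the initial values. Choose distinct roots $z_1,z_2$ of $1+\kappa z^j=0$. Let $\chi_l=u_1z_l^{-n}$ be the value of $x_1^{[0]}$ at $z_l$. Since $j$ and $n$ are coprime, $\chi_1\neq\chi_2$.

Let $X_l\in\g$ correspond to a loop around $z_l$, and let $\lambda_{l,k}$ be its $e_k$ component. The $e_3$ component of $[X_1,X_2]$ is
\begin{equation}
D=\lambda_{1,1}\lambda_{2,2}-\lambda_{1,2}\lambda_{2,1}.
\end{equation}
By eqs.\ (\ref{var}) and (\ref{free}), $D$ is a polynomial in the two- and three-loop coefficients. We need only show that it is not identically zero.

Take $da_1/dL=-a_1^2+\omega_1a_1^2a_2+\omega_2a_1^3a_2$, and keep only the one-loop terms in $da_2/dL$. The function $\Phi(x)=\log x_1+q\log(x_1/x_2-1)$ is a one-loop invariant, and
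\begin{equation}\label{dPhi}
\frac{d\Phi}{dt}=\left(1+\frac{q\,x_1}{x_1-x_2}\right)\left(\ep\,\omega_1x_1x_2+\ep^2\omega_2x_1^2x_2\right).
\end{equation}
Since $\Phi(a)=\log\ep+\Phi(x)$, we have $e_k\Phi(a)=\ep^k+{\cal O}(\ep^{k+1})$ and $h_k\Phi(a)={\cal O}(\ep^{k+1})$. The loop around $z_l$ therefore changes the order-$\ep$ term of $\Phi$ by $\lambda_{l,1}$. It changes the order-$\ep^2$ term by $\lambda_{l,2}$ plus terms independent of $\omega_2$.

At $z_l$ the function $x_2^{[0]}$ has a simple pole, with residue $-q$ in the variable $t$, and the first factor of eq.\ (\ref{dPhi}) tends to one. Taking residues, we find
\begin{equation}
\lambda_{l,1}=-2\pi iq\,\omega_1\chi_l,\qquad
\frac{\partial\lambda_{l,2}}{\partial\omega_2}=-2\pi iq\,\chi_l^2 ,
\end{equation}
and so
\begin{equation}
\frac{\partial D}{\partial\omega_2}=(2\pi iq)^2\,\omega_1\chi_1\chi_2(\chi_2-\chi_1).
\end{equation}
This is nonzero for $\omega_1\neq0$. Hence $D\neq0$ outside a proper algebraic subset of the two- and three-loop coefficients. Equation (\ref{fast}) then holds for every choice of the higher-loop terms.

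\end{document}
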